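\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\SM}{\mathcal{SM}_b}
\newcommand{\un}{\mathbf 1}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\bP}{\mathbf P}
\newcommand{\st}{\leq_{\mathbf{st}}}
\newcommand{\sm}{\leq_{\mathbf{sm}}}

\title[The comonotone flow without the Feller property]{The comonotone flow without the Feller property, and Markov couplings on ordered Polish spaces}
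\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every stochastically monotone transition function on $\R$, with no regularity in space or time, has a consistent order-preserving extension to the powers of $\R$. This removes the Feller and time-homogeneity assumptions from a theorem of B\'erard and Fr\'enais. The extension is maximal, at the level of paths, among all co-adapted couplings. For stochastic differential equations with jumps and measurable coefficients, it consists of solutions driven by a common noise, which proves their conjecture up to a necessary sign normalization. On a partially ordered Polish space, stochastically ordered c\`adl\`ag strong Markov processes always have an order-preserving strong Markov coupling, although neither the Feller property nor consistency can be achieved in general.
\end{abstract}

\maketitle

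\section{Introduction}

Let $(P_t)_{t\geq0}$ be a stochastically monotone Feller semigroup on the real line. B\'erard and Fr\'enais \cite{BF} proved that any number of particles governed by $(P_t)$ can be run together without crossing, with $n$-particle motions that are Feller and consistent as $n$ varies. The family they construct, called the \emph{comonotone flow}, is the largest Feller coupling for the supermodular order. Four questions arise.
\begin{itemize}
\item[(a)] Does the flow exist under stochastic monotonicity alone?
\item[(b)] Is it still maximal against non-Markov couplings, and for functions of several times?
\item[(c)] If the particles solve a stochastic differential equation, is the flow obtained by driving all of them with the same noise, as conjectured in \cite[Section 1.6]{BF}?
\item[(d)] What remains true when $\R$ is replaced by a partially ordered Polish space?
\end{itemize}
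Theorems \ref{th:flow}, \ref{th:max} and \ref{th:sde} answer (a), (b) and (c) positively, the last one after a normalization of signs. For (d), Theorem \ref{th:closed} shows that an order-preserving strong Markov coupling exists as soon as there is no obstruction at fixed times.

Sections \ref{ss:tf} to \ref{ss:sde} fix the terminology. The results are stated in Section \ref{ss:statement} and compared with earlier work in Section \ref{ss:discussion}.

\subsection{Transition functions and couplings}\label{ss:tf}

State spaces are Polish and kernels are Borel. A \emph{transition function} on $E$ is a family $P=(P_{s,t})_{0\leq s\leq t}$ of Markov kernels with $P_{s,s}=\mathrm{Id}$ and $P_{r,t}=P_{r,s}P_{s,t}$. Nothing is assumed about its dependence on $(s,t)$. It is a \emph{semigroup} if $P_{s,t}=P_{t-s}$ depends only on $t-s$. A process $X$ is \emph{governed by $P$} in a filtration $(\GG_t)$ if it is adapted and $\E[f(X_t)\mid\GG_s]=P_{s,t}f(X_s)$ for $s\leq t$ and bounded Borel $f$. By default the filtration is the natural one.

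Let $\bP=(P^1,\dots,P^n)$ be a list of transition functions. A \emph{co-adapted coupling} of $\bP$ is a process $(Y^1,\dots,Y^n)$ whose components are governed by $P^1,\dots,P^n$ in one and the same filtration. A \emph{Markov coupling} of $\bP$ is a transition function $M$ on the product space such that $M_{s,t}(\x,\cdot)$ has marginals $P^i_{s,t}(x_i,\cdot)$. A process governed by a Markov coupling is a co-adapted coupling.

Let $D(E)$ be the Skorokhod space of c\`adl\`ag paths, with coordinate process $X$ and natural filtration $(\FF_t)$. We call a semigroup \emph{regular} if, for each $x$, there is a law $\P_x$ on $D(E)$ under which $X_0=x$ and
\begin{equation}\label{e:strong}
\E[f(X_{\tau+r})\mid\FF_{\tau+}]=P_rf(X_\tau)
\end{equation}
for all $r\geq0$, all bounded Borel $f$, and all finite stopping times $\tau$ of $(\FF_{t+})$. The map $x\mapsto\P_x$ is then Borel. As in \cite{BF}, a \emph{Feller} semigroup is one that acts strongly continuously on $\CC_0(E)$, with $E$ locally compact. Feller semigroups and semigroups of non-explosive jump processes are regular.

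\subsection{Stochastic orders}

Suppose that $E$ carries a closed partial order. We write $\mu\st\mu'$ if $\mu(f)\leq\mu'(f)$ for all bounded non-decreasing Borel $f$, and $P\preceq P'$ if
$$x\leq y\ \Longrightarrow\ P_{s,t}(x,\cdot)\st P'_{s,t}(y,\cdot)\quad\text{for all }s\leq t.$$
We say that $P$ is \emph{stochastically monotone} if $P\preceq P$.

Let $\SM$ be the set of bounded Borel functions on $\R^n$ that are supermodular, meaning that $f(\x)+f(\y)\leq f(\x\vee\y)+f(\x\wedge\y)$. We write $\mu\sm\mu'$ if $\mu(f)\leq\mu'(f)$ for all $f\in\SM$. The functions
$$f_a(\x)=\prod_{i=1}^n\un_{\{x_i>a_i\}},\qquad a\in\Q^n,$$
belong to $\SM$ and determine probability measures, so $\sm$ is antisymmetric.

A function $\Psi(\x_0,\dots,\x_m)$ of $m+1$ points of $\R^n$ can be viewed as a function of $n$ trajectories $w^1,\dots,w^n\in\R^{m+1}$, ordered coordinatewise. We call it \emph{cross-supermodular} if, for $i\neq j$ and $w^i\leq\tilde w^i$, the difference $\Psi(\dots,\tilde w^i,\dots)-\Psi(\dots,w^i,\dots)$ is non-decreasing in $w^j$. For $m=0$ this is equivalent to supermodularity, by telescoping. A typical example is $\psi(G_1(w^1),\dots,G_n(w^n))$, with $\psi$ supermodular and the $G_i$ non-decreasing, such as maxima, minima or time averages.

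\subsection{Comonotone kernels}

The \emph{comonotone coupling} of laws $\mu_1,\dots,\mu_n$ on $\R$ is the law of $(q_1(U),\dots,q_n(U))$, where $q_i$ is the quantile function of $\mu_i$ and $U$ is uniform on $(0,1)$. Given a list $\bP$ of transition functions on $\R$, let $Q_{s,t}(\x,\cdot)$ be the comonotone coupling of the laws $P^i_{s,t}(x_i,\cdot)$. For a partition $\Pi=\{s=t_0<\dots<t_k=t\}$ of $[s,t]$, put
$$Q^\Pi=Q_{t_0,t_1}\cdots Q_{t_{k-1},t_k}.$$

\subsection{Stochastic differential equations}\label{ss:sde}

Fix a L\'evy measure $\nu$ on $\R\setminus\{0\}$, possibly zero, and the truncation function $\chi(y)=y\un_{\{|y|\leq1\}}$. The \emph{noise} is a L\'evy process $L$ with triplet $(0,1,\nu)$. Its Brownian part is $W$, its jump measure is $N$, and $\tilde N=N-dt\,\nu(dz)$. We consider equations
\begin{equation}\label{e:sde}
dX_t=b\,dt+\sigma\,dW_t+\int\chi(\gamma)\,\tilde N(dt,dz)+\int(\gamma-\chi(\gamma))\,N(dt,dz),
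\end{equation}
with Borel coefficients $b=b(t,X_{t-})$, $\sigma=\sigma(t,X_{t-})$ and $\gamma=\gamma(t,X_{t-},z)$. Let $K(t,x,\cdot)$ be the image of $\nu$ under $\gamma(t,x,\cdot)$, restricted to $\R\setminus\{0\}$. A \emph{weak solution} consists of a filtration satisfying the usual conditions, a noise which is a L\'evy process in that filtration, and an adapted c\`adl\`ag process $X$ satisfying \eqref{e:sde}, with
\begin{equation}\label{e:A}
A_t:=\int_0^t\Big(|b(r,X_{r-})|+\sigma(r,X_{r-})^2+\int(1\wedge y^2)\,K(r,X_{r-},dy)\Big)dr<\infty\quad\text{a.s.}
\end{equation}

We call the equation \emph{normalized} if $\sigma\geq0$, $\gamma$ is non-decreasing in $z$, and $\gamma(t,x,0)=0$. This places no restriction on the generator, which involves only $b$, $\sigma^2$ and $K$. Indeed, $\sigma$ can be replaced by $|\sigma|$. Moreover, every L\'evy kernel $K$ is obtained from $\nu(dz)=z^{-2}dz$ by taking $\gamma(t,x,z)=\inf\{y>0:K(t,x,(y,\infty))\leq1/z\}$ for $z>0$, and symmetrically for $z<0$.

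\subsection{Statement of the main results}\label{ss:statement}

In the first three theorems, $\bP=(P^1,\dots,P^n)$ is an arbitrary list of stochastically monotone transition functions on $\R$.

\begin{theorem}\label{th:flow}
There is a unique Markov coupling $C^{\bP}$ of $\bP$ such that
\begin{equation}\label{e:inf}
C^{\bP}_{s,t}f(\x)=\inf_\Pi Q^\Pi f(\x)\qquad\text{for all }s\leq t,\ \x\in\R^n,\ f\in\SM,
\end{equation}
where $\Pi$ ranges over the partitions of $[s,t]$. It has the following properties.
\begin{itemize}
\item[(i)] For any indices $i_1,\dots,i_k$, not necessarily distinct, the projection of $C^{\bP}_{s,t}(\x,\cdot)$ onto these coordinates is $C^{(P^{i_1},\dots,P^{i_k})}_{s,t}((x_{i_1},\dots,x_{i_k}),\cdot)$.
\item[(ii)] If $P^i\preceq P^j$ and $x_i\leq x_j$, then $C^{\bP}_{s,t}(\x,\{\y:y_i\leq y_j\})=1$.
\item[(iii)] If all the $P^i$ are semigroups, regular semigroups, or Feller semigroups, then $C^{\bP}$ is of the same kind.
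\end{itemize}
In particular, a transition function on $\R$ has a consistent order-preserving extension to all the powers of $\R$ if and only if it is stochastically monotone.
\end{theorem}

\begin{theorem}\label{th:max}
Let $t_0<\dots<t_m$. On $[t_0,\infty)$, let $\Y$ be a co-adapted coupling of $\bP$, and let $\X$ be governed by $C^{\bP}$, with $\X_{t_0}$ and $\Y_{t_0}$ equal in law. For every bounded Borel cross-supermodular $\Psi$,
$$\E\,\Psi(\Y_{t_0},\dots,\Y_{t_m})\leq\E\,\Psi(\X_{t_0},\dots,\X_{t_m}).$$
In particular, $M_{s,t}(\x,\cdot)\sm C^{\bP}_{s,t}(\x,\cdot)$ for every Markov coupling $M$ of $\bP$, and this characterizes $C^{\bP}$ among Markov couplings.
\end{theorem}

\begin{theorem}\label{th:sde}
Consider $n$ normalized equations \eqref{e:sde} with the same $\nu$. Assume that the $i$-th equation has a weak solution, started at $x_i$, which is governed by $P^i$ in the filtration of that solution. Then there is a filtered probability space carrying a single noise $L$ and solutions $X^1,\dots,X^n$ of the $n$ equations, all driven by $L$ and started at $x_1,\dots,x_n$, such that $(X^1,\dots,X^n)$ is governed by $C^{\bP}$.

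In particular, if the equations have pathwise unique strong solutions, then the strong solutions driven by a common noise are governed by $C^{\bP}$.
\end{theorem}

The last theorem concerns general state spaces.

\begin{theorem}\label{th:closed}
Let $P^1,\dots,P^n$ be regular semigroups on Polish spaces $E_1,\dots,E_n$, and let $V$ be a closed subset of $E_1\times\dots\times E_n$. The following are equivalent.
\begin{itemize}
\item[(i)] For all $\x\in V$ and $t>0$, the laws $P^i_t(x_i,\cdot)$ have a coupling carried by $V$.
\item[(ii)] There is a regular semigroup $M$ on $E_1\times\dots\times E_n$ which is a Markov coupling of $(P^1,\dots,P^n)$ and satisfies $M_t(\x,V)=1$ for all $\x\in V$ and $t\geq0$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{c:order}
Let $E$ be a Polish space with a closed partial order.
\begin{itemize}
\item[(i)] Regular semigroups $P^1\preceq\dots\preceq P^n$ on $E$ have a regular Markov coupling which leaves $\{x_1\leq\dots\leq x_n\}$ invariant.
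\item[(ii)] Let $P$ be a regular stochastically monotone semigroup on $E$. If the Hasse diagram of $\{x_1,\dots,x_n\}$ is a forest, as it always is for $n\leq3$, then $n$ copies of $P$ have a regular Markov coupling under which, starting from $\x$, every relation $x_i\leq x_j$ persists at all times.
\end{itemize}
\end{corollary}

\subsection{Discussion}\label{ss:discussion}

When all the $P^i$ are the same Feller semigroup, Theorem \ref{th:flow} gives Theorem 1 of \cite{BF}. In that case $C^{\bP}$ is the semigroup constructed there, since each dominates the other for $\sm$. The Feller assumption excludes natural examples, such as $dX_t=-X_t^3dt+dW_t$, which comes down from infinity, and many jump processes with discontinuous rates. Theorem \ref{th:flow} covers these whenever they are stochastically monotone. It also covers processes on any interval, by making the points outside the interval absorbing. As in \cite{BF}, the word ``flow'' refers to the consistent family of $n$-point motions.

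The idea of composing comonotone kernels comes from \cite{BF}, and our Proposition \ref{p:discrete} adapts Propositions 7 and 8 and Remark 2 of that paper. That remark suggests, without pursuing it, a construction by monotonicity in the spirit of Boubel and Juillet \cite{BJ}. The new point here is that the limit over all partitions is a Borel kernel and satisfies the Chapman--Kolmogorov equation, with no continuity at hand.

In discrete time, the analogue of Theorem \ref{th:max} is the optimality of the Knothe--Rosenblatt coupling \cite{Rus,BBLZ,BKR}, whose backward induction we reuse. In continuous time, optimality of the synchronous coupling of two scalar Brownian equations was proved in \cite{BT,BKR,RS}, under conditions that ensure strong solutions. Jiang and Lim \cite{JL} treat submodular path costs for equations with smooth coefficients, including fractional noises, which are outside our scope. Lim and Ooi \cite{LO} treat L\'evy processes in $\R^d$ with quadratic cost. Theorem \ref{th:max} requires no equation and no generator.

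For Brownian equations with regular coefficients, Theorem \ref{th:sde} is close to the convergence of Knothe--Rosenblatt couplings to the synchronous coupling in \cite{BKR}. Our proof uses no numerical scheme: it adds the noise to the system as one more particle. This is why it allows jumps, measurable coefficients, and equations with no strong solution such as those of Barlow \cite{Bar}. The resulting joint jumps are completely dependent in the sense of \cite{KT}. When $\nu=0$, the hypotheses hold for every normalized equation with locally bounded coefficients whose martingale problem is well posed. Indeed, solutions are then strong Markov \cite{SV}, and stochastic monotonicity follows by letting two independent continuous paths merge when they meet.

The normalization cannot be dropped, even for smooth coefficients. The equations $dX=X\,dW$ and $dX=|X|\,dW$ have the same Feller semigroup. By Theorem \ref{th:sde}, the comonotone motion from $(-1,1)$ is $(-e^{-W_t-t/2},e^{W_t-t/2})$, whereas the first equation yields $(-e^{W_t-t/2},e^{W_t-t/2})$.

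Whether two stochastically ordered semigroups always have an order-preserving Markov coupling is a question of M.-F.~Chen, see \cite[Chapter 2]{Chen}. Positive answers are known for countable chains \cite{LMS}, for jump processes \cite{Zha}, and for a single Feller semigroup on $\R$ \cite{BF}. We know of no earlier answer for general Feller processes. Corollary \ref{c:order} settles the question for regular semigroups, and says nothing about the others. For regular semigroups it also yields the conclusion of \cite[Theorem 5]{KKO}, whose proof is questioned in \cite[Appendix A]{BF}. The method is Krylov's Markov selection \cite{Kry}, \cite[Chapter 12]{SV}, applied to the set of co-adapted couplings. The compactness of such sets is known in causal transport \cite{BL,JL}.

The other conclusions of \cite[Theorem 1]{BF} do not extend to partial orders. Appendix \ref{s:counter} shows that, for Feller semigroups on compact spaces, neither the Feller property nor consistency can be required of the coupling, and that Corollary \ref{c:order}(ii) fails for four points without the forest condition. Obstructions of the last type are studied in \cite{FM,DLM,Mac}.

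\subsection{Organization of the paper}

Section \ref{s:prelim} gathers three general lemmas. Sections \ref{s:flow} to \ref{s:closed} prove Theorems \ref{th:flow} to \ref{th:closed} in turn, and Section \ref{s:closed} depends only on Section \ref{s:prelim}. Appendix \ref{s:counter} contains the counterexamples, and Appendix \ref{s:riemann} a lemma of stochastic calculus.

\section{Coupling-related results}\label{s:prelim}

The lemmas of this section are essentially known: see \cite{BL} for Lemma \ref{l:cont}(a), and \cite[Section 3.9]{MS} for the supermodular order. We give proofs because we need them for Borel functions.

\subsection{Couplings with fixed marginals}

For probability measures $\mu_i$ on Polish spaces $S_i$, let $\Gamma=\Gamma(\mu_1,\dots,\mu_n)$ be the set of their couplings. It is compact and metrizable for the weak topology.

\begin{lemma}\label{l:cont}
The map $\pi\mapsto\pi(f)$ is continuous on $\Gamma$ in each of the following cases:
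\begin{itemize}
\item[(a)] $f(\x)=g(u_1(x_1),\dots,u_n(x_n))$, where the $u_i$ are Borel maps into Polish spaces and $g$ is bounded and continuous;
\item[(b)] $S_i=\R$ for all $i$, and $f\in\SM$.
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to find, for each $\varepsilon>0$, compact sets $K_i$ with $\mu_i(K_i)>1-\varepsilon$ such that the restriction of $f$ to $\prod K_i$ is continuous. Indeed, a Tietze extension $\tilde f$ of this restriction with $\|\tilde f\|_\infty\leq\|f\|_\infty$ satisfies $|\pi(f)-\pi(\tilde f)|\leq2n\varepsilon\|f\|_\infty$ for all $\pi\in\Gamma$. In case (a), Lusin's theorem provides the $K_i$.

In case (b), choose $R$ with $\mu_i([-R,R])>1-\varepsilon$ for all $i$. Let $u_i^\pm(y)$ be the value of $f$ at the point whose $i$-th coordinate is $y$ and whose other coordinates equal $\pm R$. When the $i$-th coordinate increases from $y$ to $y'$, the increment of $f$ is non-decreasing in the other coordinates. On $[-R,R]^n$ it therefore lies between $u_i^-(y')-u_i^-(y)$ and $u_i^+(y')-u_i^+(y)$. Hence, on this cube,
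$$|f(\x)-f(\y)|\leq\sum_i\big(|u_i^-(x_i)-u_i^-(y_i)|+|u_i^+(x_i)-u_i^+(y_i)|\big).$$
Lusin's theorem gives suitable sets $K_i\subset[-R,R]$ on which $u_i^-$ and $u_i^+$ are continuous.
\end{proof}

\begin{lemma}[Lorentz--Tchen inequality]\label{l:lorentz}
Let $S_i=\R$, and let $\pi^*\in\Gamma$ be the comonotone coupling. Then $\pi\sm\pi^*$ for all $\pi\in\Gamma$.
\end{lemma}

\begin{proof}
Take $k$ independent samples from $\pi$ and sort each coordinate separately. This can be done by finitely many replacements $(\x,\y)\to(\x\wedge\y,\x\vee\y)$, so it does not decrease the sum of the values of any $f\in\SM$. The mean $\pi_k$ of the empirical measure of the sorted sample thus satisfies $\pi(f)\leq\pi_k(f)$, and it belongs to $\Gamma$. This empirical measure is the comonotone coupling of the empirical marginals. Almost surely, their quantile functions converge almost everywhere to those of the $\mu_i$. Hence $\pi_k\to\pi^*$, and Lemma \ref{l:cont}(b) concludes.
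\end{proof}

\subsection{Stopping times}

Let $P$ be a semigroup on $E$, and $X$ a c\`adl\`ag process adapted to some filtration $(\FF_t)$. For $f\in\CC_b(E)$, consider the property
\begin{equation}\label{e:rc}
\text{for every $r\geq0$, the process $t\mapsto P_rf(X_t)$ is a.s.\ right-continuous.}
\end{equation}

\begin{lemma}\label{l:right}
\emph{(a)} If $P$ is regular and $X$ has law $\P_x$, then \eqref{e:rc} holds for all $f\in\CC_b(E)$.

\emph{(b)} Suppose that, for all $f$ in a subset of $\CC_b(E)$ determining finite measures, \eqref{e:rc} holds and $\E[f(X_{s+r})\mid\FF_s]=P_rf(X_s)$ for $s\in\Q_+$ and $r\geq0$. Then \eqref{e:strong} holds at every finite stopping time of $(\FF_{t+})$.
\end{lemma}

\begin{proof}
(a) We may work on $D(E)$ with the augmented natural filtration. By \eqref{e:strong}, the optional process $P_rf(X_t)$ is the optional projection of $t\mapsto f(X_{t+r})$. The optional projection of a bounded right-continuous process is right-continuous \cite[Theorem VI.47]{DM}.

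(b) The times $\tau_k=2^{-k}(\lfloor2^k\tau\rfloor+1)$ are stopping times of $(\FF_t)$ with rational values. They decrease to $\tau$, and $\FF_{\tau+}\subset\FF_{\tau_k}$. For $G\in\FF_{\tau+}$ we get $\E[\un_Gf(X_{\tau_k+r})]=\E[\un_GP_rf(X_{\tau_k})]$. Let $k\to\infty$, and use that these functions $f$ determine finite measures.
\end{proof}

\section{Proof of Theorem \ref{th:flow}}\label{s:flow}

We first show that $Q^\Pi$ decreases for $\sm$ as $\Pi$ is refined. We then find one sequence of partitions that attains the infimum \eqref{e:inf} at all starting points simultaneously. Measurability and the Chapman--Kolmogorov equation both follow from this.

\subsection{Discrete-time flow}

For $u\in(0,1)$, put $q^i_{s,t}(x,u)=\inf\{y:P^i_{s,t}(x,(-\infty,y])\geq u\}$. This function is Borel in $(x,u)$, and non-decreasing in $x$ by stochastic monotonicity. For a partition $\Pi=\{t_0<\dots<t_k\}$ of $[s,t]$ and independent uniform variables $U_1,\dots,U_k$, define non-decreasing random maps
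$$\Phi_i^\Pi=q^i_{t_{k-1},t_k}(\cdot,U_k)\circ\dots\circ q^i_{t_0,t_1}(\cdot,U_1).$$
Then $\Phi_i^\Pi(x)$ has law $P^i_{s,t}(x,\cdot)$, and
\begin{equation}\label{e:maps}
Q^\Pi f(\x)=\E f\big(\Phi_1^\Pi(x_1),\dots,\Phi_n^\Pi(x_n)\big).
\end{equation}

\begin{proposition}\label{p:discrete}
\emph{(a)} If $f\in\SM$, then $Q^\Pi f\in\SM$.

\emph{(b)} If $f\in\SM$ and $\Pi\subset\Pi'$, then $Q^{\Pi'}f\leq Q^\Pi f$.

\emph{(c)} Let $f$ be a bounded Borel function with $|f(\x)-f(\y)|\leq\sum_i|\phi_i(x_i)-\phi_i(y_i)|$, where the $\phi_i$ are bounded and non-decreasing. Then
\begin{equation}\label{e:lip}
|Q^\Pi f(\x)-Q^\Pi f(\y)|\leq\sum_i|P^i_{s,t}\phi_i(x_i)-P^i_{s,t}\phi_i(y_i)|.
\end{equation}
\end{proposition}

\begin{proof}
(a) The map $\x\mapsto(\Phi_i^\Pi(x_i))_i$ commutes with $\vee$ and $\wedge$.

(b) It is enough to insert one point $v$ between consecutive points $u<w$ of $\Pi$. Write $Q^\Pi=Q^{\Pi_1}Q_{u,w}Q^{\Pi_2}$ and $g=Q^{\Pi_2}f\in\SM$. The measure $Q_{u,v}Q_{v,w}(\x,\cdot)$ has the same marginals as the comonotone measure $Q_{u,w}(\x,\cdot)$. Lemma \ref{l:lorentz} gives $Q_{u,v}Q_{v,w}g\leq Q_{u,w}g$, and we apply $Q^{\Pi_1}$.

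(c) The variable $\phi_i(\Phi_i^\Pi(x_i))-\phi_i(\Phi_i^\Pi(y_i))$ has a deterministic sign, so the mean of its absolute value is the $i$-th term in \eqref{e:lip}.
\end{proof}

\subsection{Construction of the limit}

\begin{proposition}\label{p:limit}
Fix $s\leq t$. There are a Markov kernel $C_{s,t}$ and partitions $\Pi_m$ of $[s,t]$ such that, for any partitions $\Pi'_m\supset\Pi_m$ and every $\x$, the measures $Q^{\Pi'_m}(\x,\cdot)$ converge weakly to $C_{s,t}(\x,\cdot)$. For $f\in\SM$,
$$C_{s,t}f=\lim_mQ^{\Pi'_m}f=\inf_\Pi Q^\Pi f\in\SM.$$
\end{proposition}

\begin{proof}
For $a\in\Q^n$, set $\ell_a=\inf_\Pi Q^\Pi f_a$ and
$$\rho_a(\x,\y)=\sum_i\big|P^i_{s,t}(x_i,(a_i,\infty))-P^i_{s,t}(y_i,(a_i,\infty))\big|.$$
By \eqref{e:lip}, the functions $Q^\Pi f_a$, and hence $\ell_a$, are $1$-Lipschitz for $\rho_a$. This pseudo-metric is pulled back from $[0,1]^n$, so $\R^n$ has a countable $\rho_a$-dense subset $D_a$.

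Enumerate the pairs $(a,\x)$ with $a\in\Q^n$ and $\x\in D_a$. By Proposition \ref{p:discrete}(b), taking a finite union of partitions, we find $\Pi_m$ such that $Q^{\Pi_m}f_a(\x)\leq\ell_a(\x)+1/m$ for the first $m$ pairs. If $\Pi'_m\supset\Pi_m$, then $Q^{\Pi'_m}f_a\to\ell_a$ on $D_a$, and therefore everywhere by the Lipschitz bound.

For fixed $\x$, the measures $Q^{\Pi'_m}(\x,\cdot)$ lie in the compact set of couplings of the $P^i_{s,t}(x_i,\cdot)$. By Lemma \ref{l:cont}, each limit point $\pi$ satisfies $\pi(f_a)=\ell_a(\x)$ for all $a$. So the sequence converges, and its limit $C_{s,t}(\x,\cdot)$ does not depend on the choice of $(\Pi'_m)$. As a pointwise weak limit of a sequence of kernels, $C_{s,t}$ is a kernel.

For $f\in\SM$, Lemma \ref{l:cont}(b) gives $Q^{\Pi'_m}f\to C_{s,t}f$ pointwise. Thus $C_{s,t}f\in\SM$ and $C_{s,t}f\geq\inf_\Pi Q^\Pi f$. The choice $\Pi'_m=\Pi_m\cup\Pi$ shows that $C_{s,t}f\leq Q^\Pi f$ for every $\Pi$.
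\end{proof}

\begin{proof}[Proof of Theorem \ref{th:flow}]
The kernels $C_{s,t}$ have the required marginals and satisfy \eqref{e:inf}, which determines them. Let $r\leq s\leq t$ and $f\in\SM$. Let $\Pi$ and $\Pi'$ range over the partitions of $[r,s]$ and $[s,t]$ respectively. For fixed $\Pi$,
$$\inf_{\Pi'}Q^\Pi Q^{\Pi'}f=Q^\Pi C_{s,t}f.$$
Here $\geq$ follows from positivity, and $\leq$ from dominated convergence along the sequence of Proposition \ref{p:limit}. Every partition of $[r,t]$ can be refined so as to contain $s$, and $C_{s,t}f\in\SM$. Therefore
$$C_{r,t}f=\inf_\Pi\inf_{\Pi'}Q^\Pi Q^{\Pi'}f=\inf_\Pi Q^\Pi C_{s,t}f=C_{r,s}C_{s,t}f.$$
Since $\SM$ determines measures, $C^{\bP}=(C_{s,t})$ is a transition function.

By \eqref{e:maps}, property (i) holds for the kernels $Q^\Pi$. It passes to the limit along partitions that refine the sequences attached to both lists. If $P^i\preceq P^j$, then $q^i_{s,t}(x,u)\leq q^j_{s,t}(y,u)$ for $x\leq y$. So (ii) holds for $Q^\Pi$, and it passes to the limit because $\{y_i\leq y_j\}$ is closed.

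We turn to (iii). If the $P^i$ are semigroups, the right side of \eqref{e:inf} depends only on $t-s$. A smooth compactly supported $f$ satisfies the assumption of Proposition \ref{p:discrete}(c) with $\phi_i=c\tanh$ for some $c>0$, so
\begin{equation}\label{e:lipC}
|C_rf(\x)-C_rf(\y)|\leq c\sum_i|P^i_r\tanh(x_i)-P^i_r\tanh(y_i)|.
\end{equation}

Suppose that the $P^i$ are regular, and let $\X$ be governed by $C$ and start from $\x$. Each component has the finite-dimensional laws of a c\`adl\`ag process, so right limits along the rationals define a c\`adl\`ag modification. By Lemma \ref{l:right}(a) and \eqref{e:lipC}, $t\mapsto C_rf(\X_t)$ is a.s.\ right-continuous. Lemma \ref{l:right}(b) shows that $C$ is regular.

Suppose that the $P^i$ are Feller. Then $P^i_r\tanh$ is continuous, hence so is $C_rf$. It vanishes at infinity because $C_r(\x,[-R,R]^n)\leq\min_iP^i_r(x_i,[-R,R])$. By density, $C_r$ preserves $\CC_0(\R^n)$. Finally, $C_r(\x,\cdot)\to\delta_{\x}$ as $r\to0$, since this holds for the marginals, and strong continuity follows \cite[Proposition III.2.4]{RY}.

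The ``if'' part of the last assertion is (i) and (ii) for the lists $(P,\dots,P)$. Conversely, an order-preserving two-point motion couples $P_{s,t}(x,\cdot)$ below $P_{s,t}(y,\cdot)$ whenever $x\leq y$.
\end{proof}

\section{Proof of Theorem \ref{th:max}}

We prove a conditional inequality over one time interval and then argue by induction on $m$.

\begin{proposition}\label{p:step}
Let $\Y$ be a co-adapted coupling of $\bP$ in a filtration $(\GG_t)$, let $s\leq t$, and let $Z$ be a $\GG_s$-measurable random vector. If $\Psi(z,\y)$ is bounded, Borel, and supermodular in $\y$, then
$$\E[\Psi(Z,\Y_t)\mid\GG_s]\leq\int\Psi(Z,\y)\,C_{s,t}(\Y_s,d\y)\quad\text{a.s.}$$
\end{proposition}

\begin{proof}
A regular conditional law of $\Y_t$ given $\GG_s$ a.s.\ has marginals $P^i_{s,t}(Y^i_s,\cdot)$. By Lemma \ref{l:lorentz}, the inequality holds with $Q_{s,t}$ in place of $C_{s,t}$. Apply this to the intervals of a partition $\Pi$, starting from the last one. Proposition \ref{p:discrete}(a) preserves supermodularity at each step, so the inequality holds with $Q^\Pi$. Now take the limit along the sequence $(\Pi_m)$ of Proposition \ref{p:limit}.
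\end{proof}

\begin{proof}[Proof of Theorem \ref{th:max}]
For $m=0$ the two sides are equal. For $m\geq1$, write $z=(\x_0,\dots,\x_{m-1})$. Then $\Psi(z,\cdot)$ is supermodular, and we set
$$\Psi'(z)=\int\Psi(z,\y)\,C_{t_{m-1},t_m}(\x_{m-1},d\y).$$
The maps $w^i\mapsto(w^i,\Phi_i^\Pi(w^i_{m-1}))$ from $\R^m$ to $\R^{m+1}$ are non-decreasing. By \eqref{e:maps}, the analogue of $\Psi'$ defined with $Q^\Pi$ is therefore cross-supermodular. By Proposition \ref{p:limit}, so is $\Psi'$. Proposition \ref{p:step}, the induction hypothesis and the Markov property of $\X$ give
$$\E\Psi(\Y_{t_0},\dots,\Y_{t_m})\leq\E\Psi'(\Y_{t_0},\dots,\Y_{t_{m-1}})\leq\E\Psi'(\X_{t_0},\dots,\X_{t_{m-1}})=\E\Psi(\X_{t_0},\dots,\X_{t_m}).$$
For the last assertion, take $\Y$ governed by $M$ with $\Y_s=\x$, and use the antisymmetry of $\sm$.
\end{proof}

\section{Proof of Theorem \ref{th:sde}}

The semigroup $\Lambda$ of the noise is translation invariant, hence stochastically monotone, so the noise can be added to the list as one more particle. Maximality then says that the increments of each particle are at least as correlated with those of the noise as they are in a weak solution. We show that this forces the equation to hold.

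\subsection{Adding the noise}

Let $(X^1,\dots,X^n,L')$ be governed by $C^{(P^1,\dots,P^n,\Lambda)}$ and start from $(x_1,\dots,x_n,0)$. Each component has the finite-dimensional laws of a c\`adl\`ag process, so we may choose a c\`adl\`ag modification. Let $(\FF_t)$ be its natural filtration and $(\GG_t)$ the usual augmentation. By Theorem \ref{th:flow}(i), $(X^1,\dots,X^n)$ is governed by $C^{\bP}$. Moreover, $L'$ is a L\'evy process in $(\FF_t)$, hence in $(\GG_t)$ by right-continuity. Let $W'$ and $N'$ be its Brownian part and jump measure.

Fix $i$ and write $X'=X^i$, $P=P^i$. We must show that $(X',L')$ solves the $i$-th equation. Let $(X,L)$ be the weak solution given by the hypothesis, so that $X$ and $X'$ have the same law. Fix $R>0$ and put
$$\tau=R\wedge\inf\{t:A_t\geq R\},$$
with $A$ as in \eqref{e:A}. Let $\tau'$ be the same functional of $X'$. Both times tend to infinity with $R$.

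Let $\mathcal L_t$ be the generator associated with $(b,\sigma^2,K)$, and let $\varphi$ be a $C^2$ function, bounded together with its first two derivatives. Then
$$\varphi(X_{t\wedge\tau})-\int_0^{t\wedge\tau}\mathcal L_r\varphi(X_{r-})\,dr$$
is a bounded martingale and an adapted functional of $X$. The same functional of $X'$ is thus a martingale in the natural filtration of $X'$. It remains one in $(\FF_t)$, because $X'$ is governed by $P$ in that filtration, and in $(\GG_t)$ by right-continuity. By \cite[Theorem II.2.42]{JS}, $X'$ is a $(\GG_t)$-semimartingale with differential characteristics $(b,\sigma^2,K)(t,X'_{t-})$.

\subsection{An inequality for covariations}

Let $f$ and $g$ be non-decreasing $C^2$ functions, bounded together with their first two derivatives, with $f(0)=g(0)=0$. The function $(y,l')\mapsto f(y-x)g(l'-l)$ is supermodular. Denote by $H_{s,t}(x)$ its integral against $C^{(P,\Lambda)}_{s,t}((x,l),\cdot)$. By \eqref{e:inf} and \eqref{e:maps} this does not depend on $l$, since the random maps attached to $\Lambda$ are translations.

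The pair $(X,L)$ is a co-adapted coupling of $(P,\Lambda)$, while $(X',L')$ is governed by $C^{(P,\Lambda)}$. Proposition \ref{p:step} and the equality in law of $X$ and $X'$ give
\begin{align*}
\E[\un_{\{s<\tau\}}f(X_t-X_s)g(L_t-L_s)]&\leq\E[\un_{\{s<\tau\}}H_{s,t}(X_s)]\\
&=\E[\un_{\{s<\tau'\}}f(X'_t-X'_s)g(L'_t-L'_s)].
\end{align*}

The compensators of the jump measures of $X'$ and $L'$ are absolutely continuous in time. Hence the compensator of the jump measure of the pair $(X',L')$ has the form $F_t(dy,dz)\,dt$. Let $F^*_t$ be the image of $\nu$ under $z\mapsto(\gamma(t,X'_{t-},z),z)$, and write $\sigma_t=\sigma(t,X'_{t-})$ and $K_t=K(t,X'_{t-},\cdot)$.

Sum the last inequality over the intervals $[k/m,(k+1)/m]$, and let $m\to\infty$ using Lemma \ref{l:riemann} on both sides. The limit on the left is computed from \eqref{e:sde}. It depends only on the law of $X$, so it can be expressed in terms of $X'$. We obtain
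\begin{equation}\label{e:cov}
\E\int_0^{\tau'}\!\big(f'(0)g'(0)\sigma_t+F^*_t(f\otimes g)\big)dt\leq\E\Big[f'(0)g'(0)\langle X'^c,W'\rangle_{\tau'}+\int_0^{\tau'}\!F_t(f\otimes g)\,dt\Big],
\end{equation}
where $X'^c$ is the continuous martingale part of $X'$. All terms are integrable.

\subsection{Identification of the jumps}

For $\P\otimes dt$-almost every $(\omega,t)$, the measures $F_t$ and $F^*_t$ have the same marginals on $\R\setminus\{0\}$, namely $K_t$ and $\nu$. Let $I$ and $J$ be half-lines of the form $(a,\infty)$ or $(-\infty,-a)$, with $a>0$ rational. By dominated convergence, \eqref{e:cov} without the derivative terms extends to $f=\pm\un_I$ and $g=\pm\un_J$, with the signs that make these functions non-decreasing. We distinguish two cases.

If $I$ and $J$ point in the same direction, the sets $\{z:\gamma(t,X'_{t-},z)\in I\}$ and $J$ are nested, because $\gamma$ is non-decreasing in $z$. Hence
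$$F^*_t(I\times J)=\min(K_t(I),\nu(J))\geq F_t(I\times J).$$
Since \eqref{e:cov} gives the reverse inequality after integration, equality holds almost everywhere.

If $I$ and $J$ point in opposite directions, then $F^*_t(I\times J)=0$, because $z\gamma(t,x,z)\geq0$. Here $f\otimes g=-\un_{I\times J}$, so \eqref{e:cov} forces $F_t(I\times J)=0$ almost everywhere.

As $R$ is arbitrary, $F_t$ and $F_t^*$ agree on the four open quadrants for almost every $(\omega,t)$. Subtracting from the common marginals shows that they agree on the axes as well. So $F_t=F^*_t$ does not charge $\{(y,z):y\neq\gamma(t,X'_{t-},z)\}$. By the compensation formula, almost surely,
\begin{equation}\label{e:jumps}
\Delta X'_t=\gamma(t,X'_{t-},\Delta L'_t)\quad\text{for all }t.
\end{equation}

\subsection{Identification of the continuous part}

Take $f=g=\tanh$ in \eqref{e:cov}. The jump terms cancel, leaving $\E\int_0^{\tau'}\sigma_t\,dt\leq\E\langle X'^c,W'\rangle_{\tau'}$. By the Kunita--Watanabe inequality and the assumption $\sigma\geq0$, we have $d\langle X'^c,W'\rangle_t=\rho_t\,dt$ with $|\rho_t|\leq\sigma_t$. Therefore $\rho=\sigma$ almost everywhere, and
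$$\Big\langle X'^c-\int\sigma\,dW'\Big\rangle=\int(\sigma_t^2-2\sigma_t\rho_t+\sigma_t^2)\,dt=0.$$

Consider now the canonical representation of $X'$ \cite[Theorem II.2.34]{JS}. Its drift is $\int b\,dt$, and its continuous martingale part is $\int\sigma\,dW'$. By \eqref{e:jumps}, the sum of its large jumps is $\iint(\gamma-\chi(\gamma))\,dN'$. The remaining term is a purely discontinuous local martingale with the same jumps as $\iint\chi(\gamma)\,d\tilde N'$, so the two coincide. Thus $(X',L')$ solves \eqref{e:sde}.

Under the additional assumption of the theorem, each $X^i$ is the strong solution driven by $L'$, which proves the last assertion. \qed

\section{Proof of Theorem \ref{th:closed}}\label{s:closed}

Only (i)$\Rightarrow$(ii) requires a proof. We show that co-adapted couplings form a family suitable for Krylov's selection, and that from each point of $V$ one of them stays in $V$. We then run the selection, maximizing first the time spent in $V$.

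\subsection{The family of co-adapted couplings}

Let $\Omega=\prod_iD(E_i)$, with the product topology, coordinate process $\X$, natural filtration $(\FF_t)$ and shifts $\theta_t$. Stopping times are finite and refer to $(\FF_{t+})$. We use the Arsenin--Kunugui theorem \cite[Theorem 18.18]{Kec}: a Borel subset of a product of two Polish spaces, with compact sections, has a Borel projection and admits a Borel selector on that projection.

Put $\Gamma(\x)=\Gamma(\P^1_{x_1},\dots,\P^n_{x_n})$. Let $\A_0(\x)$ be the set of $\pi\in\Gamma(\x)$ such that, for every $s\in\Q_+$,
\begin{equation}\label{e:coadapted}
\pi(\theta_sX^i\in\cdot\mid\FF_s)=\P^i_{X^i_s}\quad\text{for all }i.
\end{equation}
For a given $s$, this is equivalent to countably many conditions $\pi(h)=0$, with
\begin{equation}\label{e:test}
h(\omega)=\big(\un_B(\theta_s\omega^i)-\P^i_{\omega^i(s)}(B)\big)\prod_j\un_{B_j}(\omega^j).
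\end{equation}
Here $B$ ranges over a countable algebra generating the Borel sets of $D(E_i)$, and $B_j$ over a countable algebra generating the past up to time $s$ in $D(E_j)$. Each condition is closed in $\Gamma(\x)$ by Lemma \ref{l:cont}(a).

If $\pi\in\A_0(\x)$, both parts of Lemma \ref{l:right} apply to $X^i$ in the filtration $(\FF_t)$. Using \eqref{e:strong} repeatedly, at times of the form $\tau+r$, we get
\begin{equation}\label{e:tau}
\pi(\theta_\tau X^i\in\cdot\mid\FF_{\tau+})=\P^i_{X^i_\tau}\quad\text{for every stopping time }\tau.
\end{equation}

Let $\pi_\tau^\omega$ be a regular conditional law of $\theta_\tau\X$ given $\FF_{\tau+}$. Given a Borel family $(\kappa_\y)$ of laws on $\Omega$, with $\kappa_\y$ starting from $\y$, draw $\omega$ from $\pi$ and then $\omega'$ from $\kappa_{\X_\tau(\omega)}$. We denote by $\pi\otimes_\tau\kappa$ the law of the path $\mathbf Z$ given by $\mathbf Z_t=\omega(t)$ for $t<\tau(\omega)$, and $\mathbf Z_t=\omega'(t-\tau(\omega))$ for $t\geq\tau(\omega)$. Call a family $(\A(\x))_\x$ of sets of laws \emph{stable} if the following hold for all $\x$, all $\pi\in\A(\x)$ and all stopping times $\tau$:
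\begin{itemize}
\item[(S1)] $\A(\x)$ is non-empty and compact, and the graph of $\A$ is Borel;
\item[(S2)] $\pi_\tau^\omega\in\A(\X_\tau(\omega))$ for $\pi$-almost every $\omega$;
\item[(S3)] $\pi\otimes_\tau\kappa\in\A(\x)$ for every Borel selector $\kappa$ of $\A$.
\end{itemize}

\begin{proposition}
The family $\A_0$ is stable.
\end{proposition}

\begin{proof}
(S1) The set $\A_0(\x)$ contains the product measure and is closed in $\Gamma(\x)$. Its graph is defined by the marginal constraints and the conditions $\pi(h)=0$, which are countably many Borel conditions on $(\x,\pi)$.

(S2) By \eqref{e:tau}, $\pi^\omega_\tau\in\Gamma(\X_\tau(\omega))$ almost surely. Let $h$ be as in \eqref{e:test} and $G\in\FF_{\tau+}$. The variable $\un_G\prod_j\un_{B_j}(\theta_\tau X^j)$ is $\FF_{(\tau+s)+}$-measurable, so \eqref{e:tau} at time $\tau+s$ gives $\E_\pi[\un_Gh(\theta_\tau\X)]=0$. Thus $\pi_\tau^\omega(h)=0$ almost surely, for each of the countably many $h$.

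(S3) Since $\mathbf Z_0=\x$, it suffices to prove that
\begin{equation}\label{e:concat}
\E\big[\xi(\mathbf Z)\big(f(Z^i_t)-P^i_{t-s}f(Z^i_s)\big)\big]=0
\end{equation}
for $s\leq t$, bounded Borel $f$, and bounded $\FF_s$-measurable $\xi$. On $\{\tau\leq s\}$, fix $\omega$. Then $\xi(\mathbf Z)$ is an $\FF_{s-\tau(\omega)}$-measurable function of $\omega'$. The integral over $\omega'$ vanishes, by \eqref{e:tau} for $\kappa_{\X_\tau(\omega)}$ at the constant time $s-\tau(\omega)$.

On $\{\tau>s\}$, the paths $\mathbf Z$ and $\omega$ agree on $[0,s]$. Integrating $f(Z^i_t)$ over $\omega'$ gives
$$\un_{\{t<\tau\}}f(X^i_t)+\un_{\{\tau\leq t\}}P^i_{t-\tau}f(X^i_\tau)=\E_\pi[f(X^i_t)\mid\FF_{\tau+}].$$
The variable $\xi\un_{\{\tau>s\}}$ is measurable for both $\FF_{\tau+}$ and $\FF_{s+}$. So this event contributes $\E_\pi[\xi\un_{\{\tau>s\}}(f(X^i_t)-P^i_{t-s}f(X^i_s))]$ to \eqref{e:concat}, which is zero by \eqref{e:tau} at time $s$.
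\end{proof}

\begin{proposition}\label{p:viable}
Assume \emph{(i)}. For each $\x\in V$, there is $\pi\in\A_0(\x)$ under which a.s.\ $\X_t\in V$ for all $t$.
\end{proposition}

\begin{proof}
Fix $\delta>0$. For $\y\in V$, consider the set of $\pi\in\Gamma(\y)$ with $\pi(\X_\delta\in V)=1$. It is non-empty: draw $\X_\delta$ from a coupling given by (i), then draw each path from its conditional law given its value at time $\delta$. It is compact, because $V$ is closed and the law of $\X_\delta$ depends continuously on $\pi\in\Gamma(\y)$ by Lemma \ref{l:cont}(a). Its graph is Borel, so it has a Borel selector $(\kappa_\y)_{\y\in V}$.

Run $\kappa_\x$ up to time $\delta$, restart with $\kappa$ from the point reached, and repeat. By the Markov property of the $\P^i$, the resulting law $\pi_\delta$ belongs to $\Gamma(\x)$. For every multiple $s$ of $\delta$, it satisfies \eqref{e:coadapted} and $\pi_\delta(\X_s\in V)=1$.

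Let $\pi$ be a limit point of $(\pi_{1/m!})_m$ in $\Gamma(\x)$. Each $s\in\Q_+$ is a multiple of $1/m!$ for large $m$, and both conditions are closed. Hence $\pi\in\A_0(\x)$, and a.s.\ $\X_s\in V$ for all rational $s$. Right-continuity extends this to all times.
\end{proof}

\subsection{Markov selection}

\begin{proof}[Proof of Theorem \ref{th:closed}]
Put $(\lambda_1,g_1)=(1,\un_V)$. Let $(\lambda_k,g_k)_{k\geq2}$ enumerate the pairs formed by a positive rational and a member of a fixed countable measure-determining family of bounded continuous functions on $\prod E_i$. Set
$$J_k(\pi)=\E_\pi\int_0^\infty e^{-\lambda_kt}g_k(\X_t)\,dt.$$
Convergence in $\Omega$ implies pointwise convergence at all but countably many times, and $g_k$ is bounded and upper semicontinuous. By Fatou's lemma and the portmanteau theorem, $J_k$ is upper semicontinuous. Define
$$v_k(\x)=\max_{\pi\in\A_{k-1}(\x)}J_k(\pi),\qquad\A_k(\x)=\{\pi\in\A_{k-1}(\x):J_k(\pi)=v_k(\x)\}.$$

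We check by induction that $\A_k$ is stable. Its sections are non-empty and compact. The set $\{v_k\geq c\}$ is the projection of the Borel set $\{(\x,\pi):\pi\in\A_{k-1}(\x),\ J_k(\pi)\geq c\}$, whose sections are compact. So $v_k$ is Borel, (S1) holds, and $\A_k$ has Borel selectors. Let $\kappa$ be any of them, and let $\pi\in\A_k(\x)$. By (S3) for $\A_{k-1}$,
$$0\geq J_k(\pi\otimes_\tau\kappa)-J_k(\pi)=\E_\pi\big[e^{-\lambda_k\tau}\big(v_k(\X_\tau)-J_k(\pi_\tau^\omega)\big)\big].$$
By (S2) for $\A_{k-1}$, the integrand is a.s.\ non-negative. Hence it vanishes a.s., which gives both (S2) and (S3) for $\A_k$.

The family $\A_\infty=\bigcap_k\A_k$ satisfies (S1) and (S2). Two elements of $\A_\infty(\x)$ give the same value to every $J_k$. By uniqueness of Laplace transforms and right-continuity, they give the same law $M_t(\x,\cdot)$ to $\X_t$, for every $t$. A Borel selector of $\A_\infty$ shows that $M_t$ is a kernel. For $\pi\in\A_\infty(\x)$, property (S2) now implies
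$$\pi(\X_{\tau+t}\in\cdot\mid\FF_{\tau+})=M_t(\X_\tau,\cdot).$$
Thus $M$ is a regular semigroup. It is a Markov coupling because $\pi\in\Gamma(\x)$.

If $\x\in V$, Proposition \ref{p:viable} gives $J_1(\pi)=v_1(\x)=1$. So a.s.\ $\X_t\in V$ for almost every $t$, and for every $t$ by right-continuity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:order}]
By Strassen's theorem \cite{Str}, \cite[Theorem 1]{KKO}, laws $\mu\st\mu'$ on $E$ have a coupling carried by $\{x\leq y\}$. Such couplings can be glued along the edges of a finite forest by successive conditioning. This gives condition (i) of Theorem \ref{th:closed} for $V=\{y_1\leq\dots\leq y_n\}$ in the first case. In the second case it gives that condition for $V=\{\y:y_i\leq y_j\text{ whenever }x_i\leq x_j\}$, using one random variable for each group of equal starting points.
\end{proof}

\appendix

\section{Counterexamples on partially ordered spaces}\label{s:counter}

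\subsection{No Feller coupling}

Let $E=\{a,b,u_0,u_1,v_0,v_1\}\times(\mathbb N\cup\{\infty\})$, a compact space. Points with different second coordinates are incomparable. At level $k$, the strict relations are $a<b$, and $u_i<v_j$ when $k=\infty$ or $i+j\equiv k\pmod2$. This is a closed partial order.

The process keeps its level. At rate $1$, the state $a$ jumps to a uniform point of $\{u_0,u_1\}$, and $b$ jumps to a uniform point of $\{v_0,v_1\}$. The other states are absorbing. This semigroup is Feller and stochastically monotone.

For finite $k$ and $t>0$, the laws $P_t((a,k),\cdot)$ and $P_t((b,k),\cdot)$ have exactly one ordered coupling. Consider the open and closed subset of $E^2$ on which the two labels are $u_0$ and $v_0$. The coupling gives it mass $(1-e^{-t})/2$ for even $k$, and $0$ for odd $k$. So no order-preserving coupling kernel is weakly continuous at $((a,\infty),(b,\infty))$.

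\subsection{No consistent extension}

We use a continuous-time version of an example of Fill and Machida \cite{FM}. Let $S=\{0,\alpha,\beta,1\}$, with $0<\alpha<1$, $0<\beta<1$, and $\alpha,\beta$ incomparable. Let $\mu_0,\mu_\alpha,\mu_\beta,\mu_1$ be uniform on $\{0,\alpha\}$, $\{0,1\}$, $\{\alpha,\beta\}$ and $\{\alpha,1\}$ respectively. The only ordered coupling of $(\mu_0,\mu_\alpha,\mu_1)$ is uniform on $\{(0,0,\alpha),(\alpha,1,1)\}$. The only ordered coupling of $(\mu_0,\mu_\beta,\mu_1)$ is uniform on $\{(0,\beta,1),(\alpha,\alpha,\alpha)\}$.

Let $E$ consist of two mutually incomparable copies of $S$. A point $x$ of the first copy jumps at rate $1$ into the second, according to $\mu_x$. The points of the second copy are absorbing. This finite chain is stochastically monotone.

Consider the event that, at time $t>0$, the particles started from $0$ and $1$ in the first copy are at $\alpha$ and $1$ in the second. An order-preserving coupling from $(0,\alpha,1)$ gives it probability $(1-e^{-t})/2$, while one from $(0,\beta,1)$ gives it probability $0$. Hence order-preserving couplings on $E^2$ and $E^3$ cannot be consistent, and there is no order-preserving coupling from $(0,\alpha,\beta,1)$.

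\section{A lemma on Riemann sums}\label{s:riemann}

For a process $Y$ and a given $m$, write $\Delta_kY=Y_{(k+1)/m}-Y_{k/m}$.

\begin{lemma}\label{l:riemann}
In a common filtration, let $L$ be a noise and $X$ a semimartingale with differential characteristics $(b,\sigma^2,K)(t,X_{t-})$. Let $\tau=R\wedge\inf\{t:A_t\geq R\}$. Let $f$ and $g$ be $C^2$ functions, bounded together with their first two derivatives, with $f(0)=g(0)=0$. Then, as $m\to\infty$,
$$S_m:=\sum_{k/m<\tau}f(\Delta_kX)g(\Delta_kL)\longrightarrow f'(0)g'(0)\langle X^c,W\rangle_\tau+\sum_{t\leq\tau}f(\Delta X_t)g(\Delta L_t)\quad\text{in }L^1.$$
\end{lemma}

\begin{proof}
Given $\varepsilon>0$, write $f(y)g(z)=f'(0)g'(0)yz+r_1(y,z)+r_2(y,z)$, where $r_1$ is continuous and vanishes near the origin, and $|r_2|\leq\varepsilon(y^2+z^2)$. The last interval in the sum ends at a time that tends to $\tau$ from the right. So the sums of $\Delta_kX\Delta_kL$ converge in probability to
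$$[X,L]_\tau=\langle X^c,W\rangle_\tau+\sum_{t\leq\tau}\Delta X_t\Delta L_t,$$
and the sums of squares converge to $[X]_\tau$ and $[L]_\tau$ \cite[Theorem I.4.47]{JS}. The sums for $r_1$ converge pathwise to $\sum_{t\leq\tau}r_1(\Delta X_t,\Delta L_t)$, because the paths are c\`adl\`ag. The terms involving $r_2$ are bounded by $\varepsilon$ times the sums of squares. Letting $\varepsilon\to0$ proves convergence in probability.

It remains to prove uniform integrability. Write the stopped process as $X^\tau=X_0+B+M+J$. Here $B$ has total variation at most $R$, $M$ is a martingale with $\E M_\infty^2\leq R$, and $J$ is the sum of the jumps of size larger than $1$, whose expected number is at most $R$. We have
$$1\wedge(\Delta_kX^\tau)^2\leq2|\Delta_kB|+2(\Delta_kM)^2+\un_{\{\Delta_kJ\neq0\}}.$$
Moreover, $f(y)^2\leq c(1\wedge y^2)$, and $\Delta_kX=\Delta_kX^\tau$ for all terms of $S_m$ except possibly the last. Hence $\alpha_m=\sum_{k/m<\tau}f(\Delta_kX)^2$ satisfies $\E\alpha_m\leq c(5R+1)$.

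The same estimate bounds the mean of $\beta_m=\sum_{k/m<R}g(\Delta_kL)^2$. Its terms are independent and bounded, so $\E\beta_m^2\leq(\E\beta_m)^2+\|g\|_\infty^2\E\beta_m$ is bounded too. The Cauchy--Schwarz and H\"older inequalities give
$$\E|S_m|^{4/3}\leq\E\big[\alpha_m^{2/3}\beta_m^{2/3}\big]\leq(\E\alpha_m)^{2/3}(\E\beta_m^2)^{1/3},$$
which is bounded in $m$.
\end{proof}

\end{document}
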